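# ADAPTIVE SPECIFICATION TESTING IN REGRESSION WITH ROUGH ALTERNATIVES AND HEAVY-TAILED ERRORS

Claude

*Autonomous unpublished manuscript*

We determine the adaptive minimax rate for testing a parametric regression function of $p$ covariates against Hölder alternatives of any smoothness $s>0$. The errors are only required to have a bounded conditional moment of order $q\in(1,2]$. For $q=2$ the rate is $(\sqrt{\ln\ln n}/n)^{2s/(4s+p)}$. Guerre and Lavergne obtained this rate for $s>p/4$, with more than four moments and a continuous variance function. For $q<2$ the rate is $n^{-2s(q-1)/(2sq+p(q-1))}$. It cannot be improved even when $s$ is known, so the iterated logarithm paid for adaptation disappears below two moments. Both rates are attained by summing products of clipped residuals over pairs of neighboring observations.

*AMS subject classifications.* Primary 62G10; secondary 62G08, 62C20.

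*Key words and phrases.* Lack-of-fit test, minimax adaptation, infinite variance, U-statistics.

**1. Introduction.** Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of a pair $(X,Y)$ in $[0,1]^p\times\mathbb R$ such that
$$Y=m(X)+\varepsilon,\qquad \mathbb E[\varepsilon|X]=0 .$$
The conditional law of $\varepsilon$ is unknown and may vary with $X$. Given a parametric family $\{\mu_\theta,\theta\in\Theta\}$, the hypothesis of interest is
$$H_0:\ m=\mu_\theta\quad\text{for some }\theta\in\Theta. \tag{1.1}$$
We ask how small an $L_2$ departure from (1.1) can be detected when its smoothness $s$ is unknown.

In the white noise model, Spokoiny (1996) showed that ignorance of $s$ costs an iterated logarithm. In heteroscedastic regression, Horowitz and Spokoiny (2001) reached the corresponding rate $(\sqrt{\ln\ln n}/n)^{2s/(4s+p)}$ above the smoothness $\max(2,p/4)$. Guerre and Lavergne (2005), hereafter GL, reached it for $s>p/4$ with normal critical values. They assume a continuous design density, a continuous positive variance function, and bounded conditional moments of an order exceeding both 4 and the dimension of $\theta$. Breunig and Chen (2024) carried the theory over to instrumental variables. The recent test of Sang, Lin and Zhu (2026) allows rough alternatives. It is tuned to a known smoothness and uses fourth moments, and in the rough case its guarantee requires an auxiliary covariate sample much larger than $n$.

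The condition $s>p/4$ already excludes Lipschitz alternatives with four covariates. Below this value, the regression literature has centered on the rate $n^{-1/4}$ and on the role of the variance; see Guerre and Lavergne (2002), Baraud, Huet and Laurent (2003) and Hitomi, Iwasawa and Nishiyama (2020). For densities, chi-square tests on very fine partitions meet no such barrier; see Ingster (2000) and Arias-Castro, Pelletier and Saligrama (2018). Related results for binary and categorical responses are due to Mukherjee and Sen (2018) and to Lee, Huang, Hassani and Dobriban (2023). The binned statistic of the latter is close to ours, and its adaptive version loses a power of $\ln n$. All of these density and categorical results concern bounded observations.

With only $q<2$ moments, a mean can be estimated at the rate $n^{-(1-1/q)}$ by truncation, and no faster; see Bubeck, Cesa-Bianchi and Lugosi (2013) and Devroye, Lerasle, Lugosi and Oliveira (2016). Li, Chen, Wang and Yu (2023) study minimax change point tests under heavy tails. We know of no corresponding rates for specification testing.

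This paper makes three contributions. First, we attain the rate of GL for every $s>0$, assuming only a bounded conditional variance. Neither the variance nor the design density has to be continuous. Second, we treat every moment order $q\in(1,2)$ and show that adaptation to $s$ is then free. Third, we prove matching lower bounds for all $s>0$ and all $q\in(1,2]$. To our knowledge, the finite-variance adaptive result, the rates for $q<2$ and the disappearance of the iterated logarithm are new.

Section 2 presents the test. Section 3 states the assumptions and the results on level, power and optimality. Section 4 shows how to retain normal critical values and power against Pitman alternatives. Section 5 contains the proofs.

**2. Description of the test.** Fix $q\in(1,2]$ and put
$$\nu=1-1/q,\qquad \psi(u)=\max(-1,\min(u,1)),\qquad n_0=\lfloor n/2\rfloor .$$
The observations with $i>n_0$ are used to compute an estimator $\widehat\theta\in\Theta$, defined in Section 3.1. The others give residuals $\widehat U_i=Y_i-\mu_{\widehat\theta}(X_i)$, $i\le n_0$.

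For $h=2^{-j}$, partition $[0,1]^p$ into $h^{-p}$ cubes of side $h$, called cells. Write $x\sim_h x'$ when $x$ and $x'$ lie in the same cell. Let
$$N_h=n^2h^p,\qquad M_h=N_h^{1/(2q)},\qquad \mathcal H_n=\{h=2^{-j}:\ j\in\mathbb N,\ j\ge\sqrt{\ln n},\ N_h\ge\ln n\}.$$
The grid $\mathcal H_n$ has $J_n\asymp\ln n$ elements, the largest of which is denoted by $h_0$. Our statistics are
$$\widehat T_h=\sum_{1\le i<j\le n_0}Z_{ih}Z_{jh}\,\mathbb I(X_i\sim_hX_j),\qquad Z_{ih}=\psi(\widehat U_i/M_h). \tag{2.1}$$

When $q<2$, we choose a constant $\tau>0$ and use the test
$$\widehat\phi_n=\mathbb I\Big(\max_{h\in\mathcal H_n}\widehat T_h>\tau\Big). \tag{2.2}$$
When $q=2$, we choose $\eta>0$ and set $\gamma_n=(1+\eta)\sqrt{2\ln J_n}$, $b_n=\gamma_n^{-2}$ and
$$\widehat v_h^2=\sum_{1\le i<j\le n_0}G_{ih}^2G_{jh}^2\,\mathbb I(X_i\sim_hX_j),\qquad G_{ih}=Z_{ih}\mathbb I(|Z_{ih}|\le b_n).$$
The test is then
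$$\widehat\phi_n=\mathbb I\Big(\max_{h\in\mathcal H_n}\{\widehat T_h-\gamma_n\widehat v_h\}>\sqrt{\gamma_n}\Big). \tag{2.3}$$
Penalizing by a multiple of the standard deviation, with this value of $\gamma_n$, is taken from GL.

Three features explain the results. First, $N_h$ is the order of the number of pairs of observations that share a cell. It diverges until $h$ reaches $n^{-2/p}$, long after most cells have become empty. The grid of GL stops near $n^{-1/p}$, which corresponds to $s=p/4$.

Second, the clipping level $M_h$ depends on $h$. It is chosen so that both the bias and the variance of $\widehat T_h$ stay bounded under $H_0$.

Third, when $q<2$, an error of size $u$ contributes appreciably to the variance of $\widehat T_h$ only if $M_h$ is comparable to $u$. The variances therefore have a bounded sum over the whole grid, and no correction for multiplicity is needed. When $q=2$, errors of ordinary size contribute at every scale, and the penalty is required.

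**3. Main results.** We write $|x|$ for the maximum norm of a vector, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2([0,1]^p,dx)$. Let $r$ be the largest integer strictly below $s$. As in GL, $C_p(L,s)$ consists of the functions whose partial derivatives $g$ of order $r$ satisfy $|g(x)-g(y)|\le L|x-y|^{s-r}$. No bound is placed on the functions themselves.

3.1. *Assumptions and the preliminary estimator.*

ASSUMPTION D. $X$ has a density $f$ on $[0,1]^p$ with $1/A\le f\le A$.

ASSUMPTION M. $\Theta$ is a compact subset of $\mathbb R^d$, each $\mu_\theta$ is measurable, and $\sup_x|\mu_\theta(x)-\mu_{\theta'}(x)|\le\dot\mu|\theta-\theta'|$ for all $\theta,\theta'$.

ASSUMPTION E. $\mathbb E[\varepsilon|X]=0$ and $\mathbb E[|\varepsilon|^q|X]\le\sigma^q$ almost surely, where $\sigma>0$.

These assumptions are in force throughout. With $q=2$ and $\sigma^2=\sup_x\operatorname{Var}[\varepsilon|X=x]$, they follow from the assumptions bearing the same letters in GL. The parameter need not be identified.

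Let $\mathcal P_0$ be the set of laws of $(X,Y)$ that satisfy Assumptions D and E and (1.1). For a fixed $L>0$, let $\mathcal P_1(s,\rho)$ be the set of laws that satisfy Assumptions D and E and
$$m-\mu_\theta\in C_p(L,s),\qquad \mathbb E\big[(m(X)-\mu_\theta(X))^2\big]\ge\rho^2\qquad\text{for all }\theta\in\Theta .$$

We estimate $\theta$ by a clipped minimum distance method in the spirit of Yatracos (1985). Let $\Theta_n\subset\Theta$ be a $1/n$-net with $O(n^d)$ points. Put $g_{\theta\theta'}=(\mu_{\theta'}-\mu_\theta)/\|\mu_{\theta'}-\mu_\theta\|$, with $g_{\theta\theta'}=0$ if the norm vanishes. Define
$$W_n(\theta,\theta')=\frac{n^{1/q}}{n-n_0}\sum_{i>n_0}\psi\Big(\frac{(Y_i-\mu_\theta(X_i))g_{\theta\theta'}(X_i)}{n^{1/q}}\Big),\qquad 
\widehat\theta\in\arg\min_{\theta\in\Theta_n}\max_{\theta'\in\Theta_n}|W_n(\theta,\theta')| .$$

PROPOSITION 1. *There is a constant $C$ such that, with probability tending to one uniformly over $\mathcal P_0$,*
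$$\|m-\mu_{\widehat\theta}\|\le Cn^{-\nu}\ln n. \tag{3.1}$$

No other property of $\widehat\theta$ is used. Any $\Theta$-valued estimator that is based on the second half of the sample and satisfies Proposition 1 may replace it.

3.2. *Behavior of the test under the null hypothesis.* For a test $\phi$, let $\mathrm{err}_0(\phi)=\sup_{\mathcal P_0}\mathbb E\phi$.

THEOREM 1. (i) *If $q=2$, the test (2.3) satisfies $\mathrm{err}_0(\widehat\phi_n)\to0$.*

(ii) *If $q<2$, the test (2.2) satisfies $\limsup_n\mathrm{err}_0(\widehat\phi_n)\le C/\tau^2$, where $C$ depends only on $p,q,A,\sigma$ and the parametric model. Moreover, if the law of $(X,\varepsilon)$ is fixed and $m=\mu_{\theta_n}$ for an arbitrary sequence $\theta_n$ in $\Theta$, then $\mathbb E\widehat\phi_n\to0$ for every $\tau>0$.*

Thus the test (2.3) requires no knowledge of $A$ or $\sigma$. The test (2.2) requires bounds on them only if its level is to be controlled uniformly over the error laws.

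Part (ii) follows from Chebyshev's inequality and the summability of the variances. For part (i), we split each residual at $b_nM_h$. The small parts obey a martingale exponential inequality. The large parts have total variance $O(\ln\gamma_n)$ over the grid, which the threshold $\sqrt{\gamma_n}$ absorbs.

3.3. *Power of the test.* Put $\ell_n=\gamma_n$ if $q=2$ and $\ell_n=1$ if $q<2$, and define
$$\rho_n(s)=L^{\nu p/(2s+\nu p)}\Big\{\sigma\Big(\frac{\ell_n}{n}\Big)^{\nu}\Big\}^{2s/(2s+\nu p)}. \tag{3.2}$$
For $q=2$ this equals $L^{p/(4s+p)}(\gamma_n\sigma^2/n)^{2s/(4s+p)}$. For $q<2$ it is of order $n^{-2s(q-1)/(2sq+p(q-1))}$. Fix any $0<s_1\le s_2<\infty$ and let
$$\mathrm{err}_1(\phi,\kappa)=\sup_{s_1\le s\le s_2}\ \sup_{\mathcal P_1(s,\kappa\rho_n(s))}\mathbb E(1-\phi).$$
Our tests do not depend on $s_1$, $s_2$ or $L$.

THEOREM 2. (i) *If $q=2$, there is a constant $\kappa_1=\kappa_1(s_2,p,A)$ such that the test (2.3) satisfies $\mathrm{err}_1(\widehat\phi_n,\kappa_1)\to0$.*

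(ii) *If $q<2$, then for every $\tau>0$ there is a constant $C$ such that the test (2.2) satisfies $\limsup_n\mathrm{err}_1(\widehat\phi_n,\kappa)\le C/\kappa$ for all $\kappa>0$.*

Part (i) gives the detection boundary of Theorem 2 in GL, with the same dependence on $n$, $L$ and $\sigma$, for all $s>0$ and under two moments. GL state their separation condition in the empirical norm. If that condition holds with probability tending to one, Markov's inequality at the $\theta$ minimizing the population distance shows that ours holds for large $n$ with half the constant. Their conclusion is conditional on the design. This also follows from ours, since an error probability that tends to zero does so conditionally, in probability.

3.4. *Optimality of the rates.* The infima below run over all tests.

THEOREM 3. *Suppose that, for some $\theta_0$, $\mu_\theta-\mu_{\theta_0}\in C_p(L/2,s)$ for all $\theta\in\Theta$ and all $s\in[s_1,s_2]$.*

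(i) *If $q=2$ and $s_1<s_2$, there is a $\kappa_0>0$ such that*
$$\inf_\phi\{\mathrm{err}_0(\phi)+\mathrm{err}_1(\phi,\kappa_0)\}\to1 .$$

(ii) *If $q<2$, then, even when $s_1=s_2$, there is a constant $C$ such that for all $\kappa>0$*
$$\liminf_n\ \inf_\phi\{\mathrm{err}_0(\phi)+\mathrm{err}_1(\phi,\kappa)\}\ge1-C\kappa^2 .$$

The condition on the model ensures that small smooth perturbations of $\mu_{\theta_0}$ meet the Hölder requirement in $\mathcal P_1$. It is void for a simple null hypothesis.

Theorems 1–3 identify (3.2) as the adaptive minimax rate. For $q<2$ it is also the minimax rate for known $s$.

The laws used for part (i) have a uniform design, bounded errors, and continuous variance functions that converge uniformly to a positive constant. The rate therefore cannot be improved under the stronger assumptions of GL. In particular, when $s<p/4$ and the heteroscedasticity is of unknown form, the rate $n^{-1/4}$ is not attainable over these Hölder classes.

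The moment order $q$ is an input of the test. Some prior restriction on the tails is unavoidable in inference on a mean [Bahadur and Savage (1956)], and we do not study adaptation to $q$. Our results are asymptotic, and we make no claim about the small sample accuracy of the thresholds.

**4. Normal critical values and Pitman alternatives.** Let $q=2$ and let $\phi_n^0$ be any test. By Theorem 1, $\max(\phi_n^0,\widehat\phi_n)$ has the same asymptotic level as $\phi_n^0$. It is also at least as powerful as each of its components. This is the role of the baseline statistic in GL, and the power enhancement principle of Fan, Liao and Yao (2015).

If $\phi^0_n$ is the test of GL, the combined test retains their Theorems 1–3 under their assumptions and gains Theorem 2(i) above. If $\phi_n^0$ is the test of Stute (1997), it retains, under his conditions, power against Pitman alternatives of order exactly $n^{-1/2}$. The next result supplies a baseline with normal critical values under our assumptions alone. Let $z_\alpha$ be the standard normal quantile of order $1-\alpha$.

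THEOREM 4. *Let $q=2$, fix the law of $(X,\varepsilon)$ with $\mathbb E\varepsilon^2>0$, and let $m=\mu_{\theta_n}$ for any sequence $\theta_n$ in $\Theta$. Then $\widehat T_{h_0}/\widehat v_{h_0}$ converges in law to $N(0,1)$. Hence the test that rejects when $\widehat T_{h_0}\ge z_\alpha\widehat v_{h_0}$ or $\widehat\phi_n=1$ has limiting level exactly $\alpha$, and it satisfies Theorem 2(i).*

**5. Proofs.** Section 5.1 collects the tools, and Section 5.2 treats $\widehat\theta$. Sections 5.3 and 5.4 deal with the null hypothesis, Section 5.5 with power and Section 5.6 with the lower bounds.

The letter $C$ denotes constants that may depend on the fixed quantities $p,q,A,\sigma,\eta,\tau,L,s_1,s_2$ and on the model. They do not depend on $n$, $h$, $\kappa$ or the law under study, and in Section 5.3 they do not depend on $\tau$. We take $n$ large and drop the index $h$ when no confusion can arise. Let $D=\dot\mu\operatorname{diam}\Theta$ and $\Lambda=(\sigma+D)^q$. We often use
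$$\psi^2(u)\le|u|^q,\qquad |u-\psi(u)|\le|u|^q\,\mathbb I(|u|>1), \tag{5.1}$$
and the fact that $\sum_{h\in\mathcal H_n}h^{c}$ tends to zero faster than any power of $1/\ln n$, for each $c>0$.

5.1. *Sums over pairs and other tools.* For a bounded function $g$ of $(X,Y)$, write $g_i=g(X_i,Y_i)$. With $I$ running over the cells of side $h$ and $\mathbb I_I=\mathbb I(X\in I)$, define
$$S(g)=\sum_{i<j\le n_0}g_ig_j\mathbb I(X_i\sim_hX_j),\qquad \Gamma(g)=n^2\sum_I(\mathbb E[g\mathbb I_I])^2,\qquad \beta(g)=n\max_I\mathbb E[g^2\mathbb I_I].$$
Let $c_n=\binom{n_0}{2}/n^2$, so that $c_n\to1/8$.

LEMMA 1. (i) $\mathbb ES(g)=c_n\Gamma(g)$ *and* $\operatorname{Var}S(g)\le\Gamma(g^2)+\beta(g)\Gamma(g)$.

(ii) $\Gamma(g)\le AN\,\mathbb E[(\mathbb E[g|X])^2]$ *and* $\Gamma(g^2)\le n\beta(g)\mathbb Eg^2$.

(iii) *If $\mathbb E[\bar g|X]=0$ and $\beta(\bar g)\le\beta(g)$, then*
$$\operatorname{Var}(S(g)-S(\bar g))\le4n\beta(g)\mathbb E(g-\bar g)^2+\beta(g)\Gamma(g).$$

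PROOF. Let $k$ be a symmetric kernel and $k_1$ its conditional mean given the first observation. The sum of $k$ over pairs has variance
$$\tbinom{n_0}2\operatorname{Var}k+n_0(n_0-1)(n_0-2)\operatorname{Var}k_1\le n^2\mathbb Ek^2+n^3\mathbb Ek_1^2 .$$
For the kernel of $S(g)$ we have $n^2\mathbb Ek=\Gamma(g)$, $n^2\mathbb Ek^2=\Gamma(g^2)$ and $\mathbb Ek_1^2=\sum_I(\mathbb E[g\mathbb I_I])^2\mathbb E[g^2\mathbb I_I]$. This gives (i).

The first bound in (ii) follows from the Cauchy–Schwarz inequality and $\mathbb P(X\in I)\le Ah^p$. The second is immediate.

In (iii) the kernel is $\{(g_1-\bar g_1)g_2+\bar g_1(g_2-\bar g_2)\}\mathbb I(X_1\sim_hX_2)$. Its second moment is at most $2\mathbb E(g-\bar g)^2(\beta(g)+\beta(\bar g))/n$, and its projection $k_1$ is the same as for $S(g)$. $\square$

LEMMA 2. *Let $u\ge0$, $0<b\le1/2$ and $M_*=\min_{h\in\mathcal H_n}M_h$. Sums run over $h\in\mathcal H_n$.*

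(i) *If $q<2$, then* $\sum M_h^q\psi^2(u/M_h)\le C\min(u^q,u^2M_*^{q-2})$.

(ii) $\sum\min(u^2,M_h^2)\mathbb I(u>bM_h)\le Cu^2\ln(1/b)$ *and* $\sum u^4M_h^{-2}\mathbb I(u\le bM_h)\le Cb^2u^2$.

PROOF. The $M_h$ form a geometric sequence with ratio $2^{p/(2q)}$. The summand in (i) is $\min(M_h^q,u^2M_h^{q-2})$. Splitting the sum at $M_h=u$ gives the first bound, and summing $u^2M_h^{q-2}$ gives the second.

In the first sum of (ii), the terms with $M_h\le u$ total at most $Cu^2$. There are at most $C\ln(1/b)$ other nonzero terms, each equal to $u^2$. The last sum is a geometric series over $M_h\ge u/b$. $\square$

We also use Theorem 1.6 of Freedman (1975), in the following form. Let a martingale $(F_j)$ start from zero and have increments bounded by $a$ in absolute value. Let $(V_j)$ be its predictable variation. Then, for $x,y>0$,
$$\mathbb P(F_j\ge x\text{ and }V_j\le y\text{ for some }j)\le\min\Big\{\Big(\frac{ey}{ax}\Big)^{x/a},\ \exp\Big(-\frac{x^2}{2(y+ax)}\Big)\Big\}. \tag{5.2}$$

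The observation that piecewise constant functions suffice for testing at any smoothness goes back to Ingster (1993); see also Lemma 6 of GL. The following version is pointwise, so it can be used with a rough density and with clipping.

LEMMA 3. *There are a power of two $K$ and a constant $C_1$, depending only on $s_2$ and $p$, with the following property. If $s\le s_2$ and $\delta\in C_p(L,s)$, then every dyadic cube $B\subset[0,1]^p$ of side $Kh$ contains a cell $I(B)$ of side $h$ such that*
$$\inf_{I(B)}|\delta|\ge\tfrac12\sup_B|\delta|-C_1Lh^s .$$

PROOF. Taylor's formula gives a polynomial $\pi$ of degree less than $s_2$ with $\sup_B|\delta-\pi|\le e^pL(Kh)^s$. By rescaling and the equivalence of norms on such polynomials, there is a $C'=C'(s_2,p)$ such that
$$|\pi(x)-\pi(y)|\le C'\frac{|x-y|}{Kh}\sup_B|\pi|\qquad\text{for }x,y\in \bar B .$$
Take $K\ge2C'$, and a cell in $B$ whose closure contains a maximizer of $|\pi|$ over $\bar B$. On that cell, $|\pi|\ge\frac12\sup_B|\pi|$. The claim follows with $C_1=\frac32e^pK^{s_2}$. $\square$

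5.2. *Proof of Proposition 1.* Fix $\theta,\theta'\in\Theta_n$ and let $\xi=(Y-\mu_\theta(X))g_{\theta\theta'}(X)$. Under $H_0$, $\mathbb E[|Y-\mu_\theta(X)|^q|X]\le\Lambda$, so $\mathbb E|\xi|^q\le A\Lambda$. By (5.1),
$$|n^{1/q}\mathbb E\psi(\xi/n^{1/q})-\mathbb E\xi|\le A\Lambda n^{-\nu},\qquad n\mathbb E\psi^2(\xi/n^{1/q})\le A\Lambda .$$
Apply (5.2), with $a=2$, $y=A\Lambda$ and $x=C\ln n$, to the centered sums and their negatives. A union bound over the $O(n^{2d})$ pairs shows that, with probability $1-O(1/n)$,
$$\max_{\theta,\theta'\in\Theta_n}\Big|W_n(\theta,\theta')-\int(m-\mu_\theta)g_{\theta\theta'}f\Big|\le Cn^{-\nu}\ln n .$$

Work on this event, and choose $\theta^*\in\Theta_n$ with $\sup|m-\mu_{\theta^*}|\le\dot\mu/n$. Then $\max_{\theta'}|W_n(\theta^*,\theta')|\le Cn^{-\nu}\ln n$. By the definition of $\widehat\theta$, the same bound holds for $|W_n(\widehat\theta,\theta^*)|$. Since
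$$\int(m-\mu_{\widehat\theta})g_{\widehat\theta\theta^*}f\ge\|\mu_{\theta^*}-\mu_{\widehat\theta}\|/A-A\dot\mu/n,$$
we obtain (3.1). $\square$

5.3. *Proof of Theorem 1.* Condition on the second half of the sample, and assume (3.1). Then $\delta=m-\mu_{\widehat\theta}$ is a fixed function with $|\delta|\le D$. Let $U=\varepsilon+\delta(X)$ and $Z=\psi(U/M)$, so that $\widehat T_h=S(Z)$.

We have $\mathbb E[|U|^q|X]\le\Lambda$ and $M^q=N^{1/2}=nh^{p/2}$. Hence (5.1) gives
$$\mathbb E[Z^2|X]\le\Lambda N^{-1/2},\qquad \beta(Z)\le A\Lambda h^{p/2},\qquad n\beta(Z)\le A\Lambda M^q. \tag{5.3}$$
Let $\zeta=\mathbb E[Z|X]$ and $\lambda_h=\mathbb E[|U|^q\mathbb I(|U|>M)|X]\le\Lambda$. By (5.1) again, $|\zeta|\le|\delta(X)|/M+N^{-1/2}\lambda_h$. Also $N\|\delta\|^2/M^2=N^\nu\|\delta\|^2\le Ch_0^{p\nu}\ln^2n\to0$. Therefore, uniformly in $h$,
$$N\mathbb E\zeta^2\le2\mathbb E\lambda_h^2+o(1)\le C. \tag{5.4}$$
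Lemma 1 now yields
$$0\le\mathbb E\widehat T_h\le\Gamma(Z)\le AN\mathbb E\zeta^2\le C,\qquad \operatorname{Var}\widehat T_h\le CM^q\mathbb EZ^2+Ch^{p/2}. \tag{5.5}$$

*The case $q<2$.* Put $\bar U=|\varepsilon|+D\ge|U|$. By (5.5) and Lemma 2(i),
$$\sum_{h\in\mathcal H_n}\operatorname{Var}\widehat T_h\le C\,\mathbb E\min(\bar U^q,\bar U^2M_*^{q-2})+o(1)\le C. \tag{5.6}$$
Chebyshev's inequality and a union bound give $\mathbb P(\max_h\widehat T_h>\tau)\le C/\tau^2$ when $\tau$ exceeds twice the bound on the means in (5.5). For smaller $\tau$ the inequality is trivial after enlarging $C$.

Now fix the law of $(X,\varepsilon)$. Since $M_*\to\infty$, dominated convergence shows that the sum in (5.6) tends to zero. It also shows that $\max_h\mathbb E\lambda_h^2\le\Lambda\mathbb E[\bar U^q\mathbb I(\bar U>M_*)]\to0$, so that $\max_h\mathbb E\widehat T_h\to0$. Thus $\max_h|\widehat T_h|\to0$ in probability, which completes the proof of (ii).

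*The case $q=2$.* Write $b=b_n$ and
$$G=Z\mathbb I(|Z|\le b),\qquad \bar G=G-\mathbb E[G|X],\qquad H=Z-G .$$
Then $|\bar G|\le2b$ and $\mathbb E[\bar G^2|X]\le\mathbb E[G^2|X]\le\mathbb E[Z^2|X]$. Consequently,
$$\beta(\bar G)\le\beta(G)\le\beta(Z),\qquad v_h^2:=c_n\Gamma(\bar G^2)\le c_n\Gamma(G^2)=\mathbb E\widehat v_h^2\le C .$$

*Step 1: large residuals.* Let $R_h=S(Z)-S(\bar G)$, so that $\mathbb ER_h=\mathbb E\widehat T_h\le C$. Since $Z-\bar G=(H-\mathbb E[H|X])+\zeta$, we have $\mathbb E(Z-\bar G)^2\le\mathbb EH^2+\mathbb E\zeta^2$. Lemma 1(iii), (5.3) and (5.4) give
$$\operatorname{Var}R_h\le C\,\mathbb E[\min(U^2,M^2)\mathbb I(|U|>bM)]+CN^{-1/2}+Ch^{p/2}. \tag{5.7}$$
By Lemma 2(ii), $\sum_h\operatorname{Var}R_h\le C\ln\gamma_n$. Hence
$$\mathbb P\Big(\max_hR_h>\sqrt{\gamma_n}/2\Big)\le C\gamma_n^{-1}\ln\gamma_n\to0. \tag{5.8}$$

*Step 2: variance estimation.* We have $\widehat v_h^2=S(G^2)$ and $\beta(G^2)\le b^2\beta(Z)$. Lemma 1 and (5.3) give
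$$\operatorname{Var}\widehat v_h^2\le Cb^2M^2\mathbb EG^4+Ch^{p/2}.$$
Since $M^2G^4=U^4M^{-2}\mathbb I(|U|\le bM)$, Lemma 2(ii) shows that these variances sum to $O(b^4)$. Therefore
$$\mathbb P\Big(\max_h|\widehat v_h^2-\mathbb E\widehat v_h^2|>b\Big)\to0. \tag{5.9}$$

*Step 3: small residuals.* Let $F_{j,I}=\sum_{i\le j}\bar G_i\mathbb I(X_i\in I)$. Then $S(\bar G)=\sum_{j\le n_0}\xi_j$, where
$$\xi_j=\bar G_j\sum_I\mathbb I(X_j\in I)F_{j-1,I}$$
are martingale differences. For $x\in I$, put $w(x)=\mathbb E[\bar G^2\mathbb I_I]$, so that $nw(x)\le Ch^{p/2}$. The total predictable variation is
$$V_h=\sum_{i\le n_0}(n_0-i)w(X_i)\bar G_i^2+2\sum_{i<l\le n_0}(n_0-l)w(X_i)\bar G_i\bar G_l\mathbb I(X_i\sim_hX_l),$$
and its mean is $v_h^2$. The first sum has variance at most $Cnh^p\mathbb E\bar G^4\le Ch^{p/2}$. The second has orthogonal terms and variance at most $Ch^pv_h^2$. It follows that
$$\mathbb P\Big(\max_h|V_h-v_h^2|>b\Big)\to0. \tag{5.10}$$

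Next apply the first bound in (5.2) to $\pm F_{j,I}$, with $a=2b$, $x=6b$ and $y=A\Lambda h^{p/2}$. This gives
$$\mathbb P\Big(\max_{h,I,j}|F_{j,I}|>6b\Big)\le C\sum_hh^{-p}\big(h^{p/2}/b^2\big)^3\to0. \tag{5.11}$$
Let $\xi_j'=\xi_j\mathbb I(\max_I|F_{j-1,I}|\le6b)$. These martingale differences are bounded by $a=12b^2$, and their predictable variation is at most $V_h$. By (5.11), they coincide with the $\xi_j$ for all $j$ and $h$ with probability tending to one.

Apply the second bound in (5.2) to them, with $y=v_h^2+b$ and $x=\gamma_n\sqrt y+a\gamma_n^2$. Since $x^2\ge\gamma_n^2(y+ax)$, the bound is at most $e^{-\gamma_n^2/2}=o(1/J_n)$. Together with (5.9) and (5.10), this shows that, with probability tending to one, for all $h$,
$$S(\bar G)\le\gamma_n(\widehat v_h^2+2b)^{1/2}+12b^2\gamma_n^2\le\gamma_n\widehat v_h+\sqrt2+12b .$$
Combining this with (5.8) proves (i), because all the bounds are uniform over $\mathcal P_0$. $\square$

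5.4. *Proof of Theorem 4.* Keep the notation of Section 5.3 and take $h=h_0$, so that $bM\to\infty$. By (5.4), (5.5), (5.7) and dominated convergence, the mean and variance of $R_{h_0}$ tend to zero.

Since $|H|\le Z^2/b$, we have $|\mathbb E[G|X]|\le|\zeta|+\Lambda/(bM^2)$. Hence
$$0\le\mathbb E\widehat v_{h_0}^2-v_{h_0}^2\le2n\beta(G)\,\mathbb E[(\mathbb E[G|X])^2]\le CM^2\mathbb E\zeta^2+C(bM)^{-2}\to0 .$$
By the Cauchy–Schwarz inequality over the cells,
$$\mathbb E\widehat v_{h_0}^2\ge c_nN(\mathbb EG^2)^2=c_n\big(\mathbb E[U^2\mathbb I(|U|\le bM)]\big)^2\to(\mathbb E\varepsilon^2)^2/8>0 .$$
So $v_{h_0}$ is bounded away from zero. By (5.9) and (5.10), both $\widehat v_{h_0}^2/v_{h_0}^2$ and $V_{h_0}/v_{h_0}^2$ tend to one in probability.

The martingale differences $\xi_j'/v_{h_0}$ are bounded by a deterministic sequence tending to zero. By (5.11), their conditional variances sum to $1+o_{\mathbb P}(1)$. These two properties imply that their sum is asymptotically standard normal [Hall and Heyde (1980), Corollary 3.1 and the remarks following it]. Slutsky's lemma and Theorem 1(i) complete the proof. $\square$

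5.5. *Proof of Theorem 2.* Let $h_*$ solve $Lh_*^s=\rho_n(s)$, that is,
$$h_*=\{\sigma(\ell_n/n)^\nu/L\}^{2/(2s+\nu p)},$$
and let $h=h(s)$ be the dyadic number in $(h_*/2,h_*]$. Uniformly over $s\in[s_1,s_2]$, both $1/h$ and $N$ exceed a positive power of $n$. Thus $h\in\mathcal H_n$ for large $n$. Since $(n^2h_*^p)^\nu\rho_n^2(s)=\sigma^2\ell_n^{2\nu}=\sigma^2\ell_n$,
$$2^{-p}\sigma^2\ell_n\le\Omega:=N^\nu\rho_n^2(s)\le\sigma^2\ell_n. \tag{5.12}$$

Take a law in $\mathcal P_1(s,\kappa\rho_n(s))$ and condition on $\widehat\theta$. Whatever its value, $\delta=m-\mu_{\widehat\theta}$ belongs to $C_p(L,s)$ and $\|\delta\|^2\ge\kappa^2\rho_n^2(s)/A$. Define $Z$ and $G$ as in Section 5.3. With $B$ running over the dyadic cubes of side $Kh$, set
$$t(x)=\min\{|\delta(x)|/M,1/2\},\qquad t_B=\sup_Bt,\qquad Q=N(Kh)^p\sum_Bt_B^2\ \ge N\|t\|^2 .$$

*Step 1: size of the signal.* We claim that, for large $n$,
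$$Q\ge\kappa^2\Omega/A. \tag{5.13}$$
If $\sup|\delta|\le M/2$, then $N\|t\|^2=N^\nu\|\delta\|^2$ and (5.13) holds. Otherwise, apply Lemma 3 to the whole unit cube. It gives a cube of side $1/K$ on which $|\delta|\ge M/4-C_1L\ge M/8$. Then $Q\ge NK^{-p}/64$, which exceeds $\kappa^2\Omega/A$ for large $n$.

*Step 2: the mean.* Suppose that $\delta(X)>0$, and write $u=\varepsilon/M$ and $t=t(X)$. Since $\psi$ is nondecreasing and $t\le1/2$,
$$Z\ge\psi(t+u)\ge t+u-(u-1/2)_+\ge t+u-2|u|^q .$$
The case $\delta(X)<0$ is symmetric. Therefore
$$\operatorname{sgn}(\delta(X))\,\mathbb E[Z|X]\ge t(X)-2\sigma^qN^{-1/2}.$$

Put $r_n=C_1Lh^s/M+2\sigma^qN^{-1/2}$. By Lemma 3, $t\ge t_B/2-C_1Lh^s/M$ on $I(B)$. If $t_B/2>r_n$, the continuous function $\delta$ does not vanish on $I(B)$, so it has constant sign there. In all cases,
$$|\mathbb E[Z\mathbb I_{I(B)}]|\ge A^{-1}h^p(t_B/2-r_n)_+ .$$
Using $(t_B/2-r_n)_+^2\ge t_B^2/8-r_n^2$ and summing over $B$, we obtain
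$$\Gamma(Z)\ge A^{-2}K^{-p}(Q/8-Nr_n^2),\qquad Nr_n^2\le2C_1^2\Omega+8\sigma^{2q}.$$

Assume from now on that
$$\kappa^2\ge64AC_1^2\qquad\text{and}\qquad Q\ge\max(1,256\sigma^{2q}).$$
By (5.12) and (5.13), the second condition holds for large $n$ if $q=2$, and for large $\kappa$ and $n$ if $q<2$. Then $Nr_n^2\le Q/16$. Since $c_n\ge1/9$,
$$\mathbb E\widehat T_h\ge c_1Q,\qquad c_1=A^{-2}K^{-p}/144 .$$

*Step 3: the variance.* We have $|Z|\le|\psi(\varepsilon/M)|+2t(X)$, so $\mathbb E[Z^2|X]\le2\sigma^qN^{-1/2}+8t^2(X)$. By Lemma 1(ii), $\Gamma(Z^2)\le C(1+N\|t\|^2)\le CQ$. The definition of $Q$ gives $nh^p\max_Bt_B\le\sqrt Q$, so $\beta(Z)\le C\sqrt Q$. Lemma 1(i) and Chebyshev's inequality yield
$$\mathbb P(\widehat T_h<c_1Q/2)\le\frac{4\{\Gamma(Z^2)+\beta(Z)\Gamma(Z)\}}{c_n^2\Gamma(Z)^2}\le\frac C{\sqrt Q}. \tag{5.14}$$

If $q<2$, then $Q\ge2^{-p}\sigma^2\kappa^2/A$. For large $\kappa$ we thus have $c_1Q/2>\tau$, and (5.14) is at most $C/\kappa$. For smaller $\kappa$ the bound is trivial after enlarging $C$. This proves (ii).

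*Step 4: the penalty when $q=2$.* Now $Q\ge2^{-p}\sigma^2\kappa^2\gamma_n/A\to\infty$. From $|G|\le|\varepsilon|/M+\min(2t(X),b)$ we get $\mathbb E[G^2|X]\le2\sigma^2N^{-1/2}+4bt(X)$. Lemma 1(ii) gives
$$\mathbb E\widehat v_h^2\le\Gamma(G^2)\le8A\sigma^4+32A^2b^2Q .$$
On the other hand, $bQ^2\ge2^{-2p}\sigma^4\kappa^4/A^2$ and $b^2Q=o(bQ^2)$. So, if $\kappa\ge\kappa_1(s_2,p,A)$ and $n$ is large, $\mathbb E\widehat v_h^2\le c_1^2bQ^2/32$. By Lemma 1(i),
$$\operatorname{Var}\widehat v_h^2\le(b^4+b^2\beta(Z))\Gamma(G^2)\le Cb^2Q^{3/2}.$$
Consequently,
$$\mathbb P(\gamma_n\widehat v_h>c_1Q/4)=\mathbb P(\widehat v_h^2>c_1^2bQ^2/16)\le CQ^{-5/2}.$$
With (5.14), this shows that $\widehat T_h-\gamma_n\widehat v_h\ge c_1Q/4>\sqrt{\gamma_n}$ with probability tending to one, uniformly in $s$ and in the law. This proves (i). $\square$

5.6. *Proof of Theorem 3.* We combine the random signs of Ingster (1993), the mixture over scales of Spokoiny (1996), and errors with rare large values as in Devroye et al. (2016).

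*Step 1: construction.* Let $\varphi\ne0$ be infinitely differentiable, with compact support in $(0,1)^p$ and $|\varphi|\le1$. Take $h=h(s)$ as in Section 5.5, and let $x_I$ be the lower corner of the cell $I$. For independent uniform signs $\omega=(\omega_I)$, put
$$\varphi_\omega(x)=\sum_I\omega_I\varphi((x-x_I)/h).$$
Then $\|\varphi_\omega\|=\|\varphi\|$. The derivatives of order $r$ of $\varphi_\omega$ have increments at most $Ch^{-r}\min(1,|x-y|/h)$. Hence $\varphi_\omega\in C_p(C_2h^{-s},s)$, with $C_2$ independent of $s\le s_2$.

For a small constant $c\in(0,1]$, set
$$(w,a)=(N^{-1/2},\,c)\quad\text{if }q<2,\qquad (w,a)=(1,\,c\gamma_n^{1/2}N^{-1/4})\quad\text{if }q=2 .$$
In both cases $w,a\le1$ for large $n$, and
$$nwa^2=c^2\ell_nh^{-p/2}. \tag{5.15}$$
Define a law $P_{h,\omega}$ as follows. The variable $X$ is uniform. Given $X$, the variable $Y-\mu_{\theta_0}(X)$ equals $\pm\sigma w^{-1/q}/2$ with probabilities $w(1\pm a\varphi_\omega(X))/2$, and equals zero otherwise. Its conditional $L_q$ norm is $\sigma/2$, so the centered error satisfies Assumption E.

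Let $P_0\in\mathcal P_0$ be the law obtained with $a=0$. When $q=2$, it does not depend on $h$.

*Step 2: membership in the alternative.* Under $P_{h,\omega}$, the regression function is $m=\mu_{\theta_0}+\delta_\omega$, where $\delta_\omega=(\sigma w^\nu a/2)\varphi_\omega$. By (5.12),
$$c\rho_n(s)\le\sigma w^\nu a\le2^{p/2}c\rho_n(s).$$
Since $\rho_n(s)\le L(2h)^s$, we have $\delta_\omega\in C_p(L/2,s)$ if $c$ is small. Then $m-\mu_\theta\in C_p(L,s)$ for all $\theta$.

For $\|g\|\le1$, the quantity $\langle\varphi_\omega,g\rangle$ is a weighted sum of signs whose squared weights total at most $h^p\|\varphi\|^2$. By Hoeffding's inequality,
$$\mathbb P_\omega\Big(\max_{\theta\in\Theta_n}|\langle\varphi_\omega,g_{\theta_0\theta}\rangle|>\|\varphi\|/2\Big)\le Cn^de^{-h^{-p}/8}\to0 .$$
Outside this event, $\inf_{\theta\in\Theta}\|m-\mu_\theta\|\ge\frac{\sqrt3}2\|\delta_\omega\|-\dot\mu/n\ge\frac12\|\delta_\omega\|$, because $n\rho_n(s)\to\infty$. Thus, with probability tending to one uniformly in $s$,
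$$P_{h,\omega}\in\mathcal P_1(s,\kappa\rho_n(s)),\qquad\kappa=c\|\varphi\|/4 .$$

*Step 3: the second moment.* If $q<2$, take $h=h(s_1)$. If $q=2$, draw $h$ uniformly from $\{h(s):s_1\le s\le s_2\}$, which consists of $J'\asymp\ln n$ consecutive dyadic numbers.

Let $\mathcal L_{h,\omega}$ be the likelihood ratio of $P_{h,\omega}^{\otimes n}$ with respect to $P_0^{\otimes n}$, and let $\mathcal L$ be its average over $(h,\omega)$. By Step 2, every test satisfies
$$\mathrm{err}_0(\phi)+\mathrm{err}_1(\phi,\kappa)\ge1-\tfrac12(\mathbb E_0\mathcal L^2-1)^{1/2}-o(1). \tag{5.16}$$
Writing $a'$ for the value of $a$ at $h'$, we have
$$\mathbb E_0[\mathcal L_{h,\omega}\mathcal L_{h',\omega'}]=(1+waa'\langle\varphi_\omega,\varphi_{\omega'}\rangle)^n\le\exp(nwaa'\langle\varphi_\omega,\varphi_{\omega'}\rangle).$$
Suppose that $h'\le h$. Given $\omega$, the inner product is a weighted sum of the $h'^{-p}$ signs $\omega'_I$, with weights at most $h'^p$ in absolute value. By $\cosh x\le e^{x^2/2}$ and (5.15), the average of the last display over the signs is at most
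$$\exp\{n^2w^2a^2a'^2h'^p/2\}=\exp\{c^4\ell_n^2(h'/h)^{p/2}/2\}.$$

If $q<2$, this gives $\mathbb E_0\mathcal L^2\le e^{c^4/2}$. Then (5.16) proves (ii) for small $\kappa$, and hence for all $\kappa$ after enlarging $C$.

If $q=2$, the pairs with $|\log_2(h/h')|\le\sqrt{J'}$ form a fraction at most $3/\sqrt{J'}$ of all pairs. Therefore
$$\mathbb E_0\mathcal L^2\le\frac{3J_n^{c^4(1+\eta)^2}}{\sqrt{J'}}+\exp\big(\gamma_n^22^{-p\sqrt{J'}/2}\big).$$
The right side tends to one when $c^4(1+\eta)^2<1/2$. The trivial test has total error one, so (5.16) proves (i). $\square$
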